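# Hiring Under Exact Budgets: Stochastic Knapsack Has No Approximation Scheme in Dimension Four

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we ask how well a firm can plan its hiring when its budgets cannot be exceeded and the demands of candidates are uncertain. This is the multidimensional stochastic knapsack problem, to which Purohit, Gollapudi and Raghavan reduce knapsack hiring. Its deterministic version has a polynomial-time approximation scheme (PTAS) in every fixed dimension. We show that the stochastic version does not. Under the Exponential Time Hypothesis, approximating the optimal adaptive policy within a certain constant factor takes quasi-polynomial time, already with four budgets and deterministic values. The difficulty lies in choosing the order of the candidates: for any prescribed order and any fixed number of budgets, we give a PTAS that respects the budgets exactly. Finally, if a candidate can be declined after an interview, we show that the problem is APX-hard with a single budget.

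## 1 Introduction

A firm that is hiring draws on a few limited resources, such as payroll, time and open positions. It does not know what a candidate will consume until it approaches that candidate. Purohit, Gollapudi and Raghavan (2019) studied this trade-off under the name *hiring under uncertainty*. They treat their most general model, knapsack hiring, by reducing it to the multidimensional stochastic knapsack problem of Dean, Goemans and Vondrák (2005), and they obtain a constant-factor approximation.

With a fixed number of resources, one would hope for much more. The deterministic problem then has a PTAS (Frieze and Clarke, 1984). Stochastic knapsack also has approximation schemes, provided that the algorithm may exceed the capacity slightly. It is tempting to regard this extra capacity as a technical convenience. This leads to our question: *with a fixed number of budgets, can we come arbitrarily close to the optimal policy without exceeding them?*

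Formally, there are $n$ candidates, which we also call items, and a budget vector $B\in\mathbb N^d$. Item $i$ has a known value $v_i\ge0$ and a random size in $\mathbb N^d$. Sizes are independent across items, their distributions are listed explicitly, and numbers are written in binary. A policy inserts items one at a time, each at most once, and learns each size upon insertion. The *load* is the sum of the sizes inserted so far. An item earns its value if the new load is at most $B$ in every coordinate. Otherwise it *overflows*, earns nothing, and ends the process. We write $\mathsf{opt}$ for the largest expected value of an adaptive policy and $L$ for the input length.

The Exponential Time Hypothesis (ETH) implies that 3-SAT with $N$ clauses cannot be decided in time $2^{o(N)}$ (Impagliazzo, Paturi and Zane, 2001). Under this hypothesis the answer to our question is no.

**Theorem 1.** *There is a constant $\varepsilon_0>0$ such that the following holds for every fixed $d\ge4$ and every $c>0$. Unless ETH fails, no algorithm running in time $L^{(\log L)^{1-c}}$ approximates $\mathsf{opt}$ within a factor $1+\varepsilon_0$. Unless randomized ETH fails, no algorithm with this running time implements a $(1+\varepsilon_0)$-approximate policy.*

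### 1.1 Our Contributions

- In Section 2, we give a PTAS for the best policy that follows a prescribed order, for every fixed $d$ and with no extra capacity (Theorem 2).
- In Section 3, we prove our main result, Theorem 1. The two theorems together show that the freedom to choose the order is what makes the problem hard.
- In Section 4, we let the firm see a candidate's value and salary before deciding. Here one budget already rules out a PTAS unless $\mathrm P=\mathrm{NP}$ (Theorem 8).

### 1.2 Related Work

Dean, Goemans and Vondrák (2008) initiated the approximation of adaptive stochastic knapsack. For $d=1$, the best published ratio is $2+\varepsilon$ (Bhalgat, 2011; Ma, 2014). Barak and Talgam-Cohen (2026) give a recent account. Dean et al. (2005) obtain a $(1+6d)$-approximation in dimension $d$. Their hardness results concern exact optimization, or a dimension that grows with the input. We know of no earlier result that excludes a PTAS in a fixed dimension.

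Bhalgat, Goel and Khanna (2011) give a PTAS for $d=1$ with $\varepsilon$ extra capacity, and also study the multidimensional problem. Li and Yuan (2013) extend this guarantee to correlated values and to the selection problem of our Section 4. Fu, Li and Xu (2018) place such schemes in a general framework. For a prescribed order and one budget, Halman et al. (2014) give a fully polynomial scheme. Epstein and Ma (2022) improve the guarantees for sequential and parallel hiring. Papadimitriou et al. (2021) prove constant-factor hardness for online stochastic matching, where the number of resources is unbounded.

Our lower bound borrows several ideas. It starts from birthday repetition (Aaronson, Impagliazzo and Moshkovitz, 2014), in the partition form of Babichenko, Papadimitriou and Rubinstein (2016). Items that are usually tiny and rarely fill the knapsack are used by Barak and Talgam-Cohen (2026) to bound adaptivity gaps. Trees that branch on unlikely large sizes serve the same purpose in Bansal and Nagarajan (2015) and in Aleman Espinosa and Swamy (2024). We use these devices to make the set of unused items act as a memory that can be written and later tested.

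## 2 Ordered Hiring: How to spend $d$ budgets in a given order?

In this section the items are considered in the order $1,\dots,n$, and the model is more general. At step $i$ the policy observes a random signal and chooses from a list of actions that depends on the signal. Each action is an explicit joint distribution of a nonnegative value and a size. Randomness is independent across steps, and skipping the item is always allowed. This covers correlated values, a choice among several offers, and interviews.

**Theorem 2.** *In time $L^{O((d/\varepsilon)\log(d/\varepsilon))}$ we can compute a randomized policy that uses the original budgets and earns at least $1-2\varepsilon$ times the optimum for the given order.*

A dynamic program over exact loads is too large. Rounding the loads up does not work, since a valuable item may fit with no room to spare. We will round down instead, and then recover the missing room by skipping a few items at random.

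**A small state space.** Let $h=1+\lceil\varepsilon^{-1}\ln(d/\varepsilon)\rceil$. For each coordinate we store the $h$ largest sizes so far, padded with zeros, and a remainder $R$, initially $0$. Let $\tau$ be the smallest stored size. When a new size arrives, we insert it, remove the smallest of the $h+1$ sizes, and add the removed size to $R$. We then round $R$ down to a multiple of $\tau/n$, using the new $\tau$. If $\tau=0$, then $R=0$.

Let $A$ be the load in this coordinate, and let $\tilde A$ be $R$ plus the stored sizes. Since $\tau$ never decreases and there are at most $n$ roundings,
$$A-\tau\le\tilde A\le A.\tag{1}$$
Moreover $R\le n\tau$, so $R$ has at most $n^2+1$ possible values for each choice of stored sizes. Across all coordinates there are $L^{O(dh)}$ states.

In the *relaxed problem*, overflow is judged by $\tilde A$ in place of $A$. Backward induction solves this problem exactly. By (1), its optimum is at least the true optimum.

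> **Procedure 1** SkipAndSimulate
> 1. Run an optimal policy for the relaxed problem.
> 2. Mark each item independently with probability $\varepsilon$.
> 3. For an unmarked item, take the prescribed action.
> 4. For a marked item, skip it, sample the outcome of the prescribed action privately, and report that outcome to the relaxed policy.

*Proof of Theorem 2.* Continue the relaxed run by private sampling if the real process ends. The relaxed run is then independent of the marks, so we may condition on it. Consider an item $i$ that earns value in this run, and the state just after $i$.

Fix a coordinate. If $\tau=0$, the real load is at most $A=\tilde A$, which is within budget. If $\tau>0$, at least $h-1$ stored sizes belong to items other than $i$. If any of these items is marked, the real load is at most $A-\tau\le\tilde A$, again within budget.

Real loads only increase, so in these cases there was no earlier overflow in this coordinate either. Thus item $i$ earns its value except with probability at most $\varepsilon+d(1-\varepsilon)^{h-1}\le2\varepsilon$. Summing over the items proves the theorem. ∎

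## 3 A Lower Bound for Four Budgets

We now let the policy choose the order. We first show that knapsack instances can simulate deadlines, and then that they can simulate arbitrary decreasing rewards. After that we construct a hard instance with such rewards. All vectors in this section have four coordinates and are compared coordinatewise.

### 3.1 Exact budgets create deadlines

In a *deadline instance* $\mathcal D$, each item has a weight $w\in[0,1]$, a deadline vector $D$ and a random size. An item may be used only when the current load is at most $D$. It then earns $w$ and adds its size to the load. There is no capacity. We write $\mathsf{val}$ for the optimal expected earnings.

To enforce a deadline with a budget $B$, we give the item size $B-D$ with a small probability. This outcome fits exactly when the load is at most $D$. A policy that inserts the item late therefore risks whatever it has yet to collect.

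**Lemma 3.** *Given $\mathcal D$ and a rational constant $\theta\in(0,1/2)$, we can build a knapsack instance in polynomial time such that:*

1. *$\mathsf{opt}\le1+\theta\,\mathsf{val}(\mathcal D)$.*
2. *If a policy for $\mathcal D$ earns $z$ in expectation and at most $2$ on every run, then $\mathsf{opt}\ge1+\theta z-5\theta^2$.*

*Proof.* Choose $B$ larger than twice every deadline, and large enough to hold all the original sizes together. An item of weight $w$ gets value $\theta w$. With probability $\theta w$ it *jumps*, meaning that its size is $B-D$. Otherwise it has its original size. Add one *lottery* item of value $(1-\theta^2)/\theta^2$, which has size $0$ with probability $\theta^2$ and exceeds $B$ otherwise.

For part 1, call an insertion *safe* if the item is not the lottery and the load is at most its deadline. Any other insertion earns, in conditional expectation, at most the probability that it overflows. For the lottery both quantities equal $1-\theta^2$. For a late item, the value is $\theta w$ and its jump overflows. There is at most one overflow, so these insertions earn at most $1$ in expectation.

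No insertion is safe after a jump. The safe insertions can therefore be reproduced by a policy for $\mathcal D$, which samples the jumps and the unsafe insertions privately. Leaving out the unsafe insertions only lowers its load. Hence safe insertions earn at most $\theta\,\mathsf{val}(\mathcal D)$.

For part 2, follow the given policy until it stops or an item jumps, and then insert the lottery. Everything before the lottery fits. Along any run of the given policy, the jump probabilities sum to at most $2\theta$. We therefore earn at least $1-\theta^2+\theta(1-2\theta)z$, which suffices because $z\le2$. ∎

### 3.2 Deadlines create arbitrary decreasing rewards

A *monotone game* $\mathcal G$ has states $x\in\{0,\dots,H\}^4$ and starts at $0$. Item $i$ has a random vector $S_i$ in the state space and a nonincreasing reward function $g_i\ge0$, given as a table. Using $i$ in state $x$ earns $g_i(x)$ and moves the game to the coordinatewise maximum of $x$ and $S_i$. Each item can be used once. The *weight* of $i$ is $w_i=g_i(0)$, which we assume to be positive.

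To simulate this game, we pay each item its full weight and occasionally audit it.

**Lemma 4.** *Given $\mathcal G$ with weights at most $1$ and a rational constant $\delta\in(0,1)$, we can build a deadline instance $\mathcal D$ in polynomial time such that:*

1. *$\mathsf{val}(\mathcal D)\le1+\delta\,\mathsf{val}(\mathcal G)$.*
2. *Suppose a policy for $\mathcal G$ earns $z$ in expectation and uses items of total weight at most $1$ on every run. Then a policy for $\mathcal D$ earns at least $1+\delta z-\delta^2$ in expectation, and at most $2$ on every run.*

*Proof.* Let $\mathcal G$ have $n$ items. Put $\lambda=n+1$, $Q=\lambda^{H+1}$, and
$$e(x)=(\lambda^{x_1},\dots,\lambda^{x_4}),\qquad t_i=Q\cdot(i,\,n+1-i,\,0,\,0).$$
Let $D_0$ have all coordinates equal to $Q-1$. If $A$ is the sum of $e(S)$ over at most $n$ vectors $S$ whose maximum is $x$, then $A\le D_0$ and
$$A\le n\,e(x')\iff x\le x'.\tag{2}$$

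The instance has the following items.

- For each $i$, a *main item* has weight $\delta w_i$ and deadline $D_0$. With probability $\delta w_i$ it is *audited* and has size $t_i$. Otherwise it has size $e(S_i)$.
- For each $i$ and each state $x$, a *closing item* $(i,x)$ has weight $g_i(x)/w_i$ and deadline $t_i+n\,e(x)$.
- A *default closing item* has weight $1$ and deadline $D_0$.

Every closing item has size $(n+1)Q$ in each coordinate, so nothing can follow it.

Until an audit, the main items simulate $\mathcal G$, and the best available closing weight is $1$. Suppose that $i$ is audited in game state $x$. The load becomes $t_i+A$, so no main item can be used, and neither can the default item. Closing item $(i',x')$ is available exactly when $t_i+A\le t_{i'}+n\,e(x')$. Both $A$ and $n\,e(x')$ have coordinates below $Q$, so the first two coordinates force $i'=i$. By (2), the remaining condition is $x'\ge x$. The best closing weight is thus $g_i(x)/w_i$.

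Consequently, using main item $i$ in state $x$ contributes, in expectation,
$$\delta w_i-\delta w_i\left(1-\frac{g_i(x)}{w_i}\right)=\delta g_i(x).$$
A policy that closes optimally earns $1+\delta\,\mathbb E\sum g_i(x)$, where the sum is over the main items it uses. These uses form a policy for $\mathcal G$ that stops at a random time, which proves part 1.

For part 2, follow the given policy until it stops or is audited, and then close optimally. Along any run the audit probabilities sum to at most $\delta$. We earn at least $1+\delta(1-\delta)z\ge1+\delta z-\delta^2$ in expectation, and at most $1+\delta$ on every run. ∎

### 3.3 A hard monotone game

A *labeling instance* has left variables $1,\dots,k$ and right variables $k+1,\dots,2k$. Each variable takes a label in $\{0,1\}^b$, and each left-right pair has a nonempty set of allowed label pairs. The next lemma is a standard consequence of Dinur's PCP theorem. Its proof is deferred to Appendix A.

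**Lemma 5.** *There is a rational constant $\beta\in(0,1)$ with the following property. A 3-CNF formula with $N$ clauses can be turned into a labeling instance with $k,b\le\sqrt N\,\mathrm{polylog}\,N$, in time $2^{\sqrt N\,\mathrm{polylog}\,N}$. If the formula is satisfiable, some labeling satisfies all pairs. Otherwise every labeling violates at least $\beta k^2$ pairs.*

Set $K=2k$, $m=2^b$, $\eta=\beta/288$ and $P=2/\eta$. Let $C(a)\in\{0,1\}^m$ be the Hadamard encoding of a label $a$. Distinct codewords differ in half of their positions.

**Overview.** The policy first *writes* a string for each variable, by using one item from each of $m$ pairs. Chance then pairs up the variables for testing. The policy answers each test with allowed labels, and it *reads* by collecting the leftover items that agree with its answer.

Rewards never increase, so the policy would like to collect all leftover items before it answers. To deter this, each item occasionally *rings* an alarm, which destroys a prize attached to the answer. Some alarms will also ring during honest writing. We absorb these rings in a binary tree that supplies fresh items for the later variables. This lets one coordinate hold $k$ alarms, as long as they are read in the reverse of the order in which they were written. We need one such coordinate for each side, and two more coordinates to track progress.

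**Tests.** A *shift* is an integer $r$ with $|r|<k$. For each integer $t$, form the set that contains variable $t$ if $1\le t\le k$, and variable $k+t+r$ if $1\le t+r\le k$. The nonempty sets, in decreasing order of $t$, are the *tests* of shift $r$.

These tests partition the variables, and they visit each side in decreasing order. Each left-right pair is a test of exactly one shift. A *valid labeling* of a test is an allowed label pair if the test has two variables, and any label if it has one.

**A partial order.** Write $X\to Y$ for the order that puts all of $X$ below all of $Y$. Write $X\parallel Y$ for the order in which they are incomparable. For a binary string $\sigma$ of length less than $K$, define
$$\Pi_\sigma=(\sigma,1)\to\dots\to(\sigma,m)\to(\Pi_{\sigma0}\parallel\Pi_{\sigma1}).$$
The elements $(\sigma,y)$ are called *windows*.

For a string $\ell$ of length $K$, the order $\Pi_\ell$ starts with a *leaf* element $\ell$. Above it lie mutually incomparable branches, one for each shift $r$. If $T_1,T_2,\dots$ are the tests of $r$, its branch is
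$$(\ell,r)\to\mathrm{Ans}(\ell,r,T_1)\to\mathrm{Ans}(\ell,r,T_2)\to\cdots.$$
Here $\mathrm{Ans}(\ell,r,T)$ is an antichain with one *answer* $(\ell,r,T,a)$ for each valid labeling $a$ of $T$. Let $\Pi$ be the order for the empty string.

Like every series-parallel order, $\Pi$ is the intersection of two linear orders. Both list $X$ before $Y$ in $X\to Y$, and they list $X$ and $Y$ in opposite orders in $X\parallel Y$. Let $\rho(\pi)\in\{1,\dots,|\Pi|\}^2$ be the two ranks of an element $\pi$.

An item *touches* $\pi$ if the first two coordinates of its vector equal $\rho(\pi)$. We call $\pi$ *reachable* if every element touched so far is $\preceq\pi$, and *ahead* if every such element is $\prec\pi$. In state $x$, these conditions say that $(x_1,x_2)$ is at most $\rho(\pi)$, or strictly smaller in both coordinates, respectively. Both are preserved when $x$ decreases.

**Alarms.** The *alarm* of a left variable is $x_3$, and that of a right variable is $x_4$. For $|\sigma|<K$, let $F(\sigma)$ be the integer whose $K$-bit binary expansion is $\sigma10\cdots0$. Write $\ell_{<j}$ for the first $j-1$ bits of $\ell$.

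**Items.** There are three kinds. Coordinates that we do not mention are zero.

- **Bit items** $(\sigma,y,c)$, for $|\sigma|<K$, $y\in[m]$ and $c\in\{0,1\}$. Such an item belongs to variable $j=|\sigma|+1$, and it touches the window $(\sigma,y)$. With probability $\eta/m$ it *rings*, meaning that its vector has $F(\sigma)$ in the alarm coordinate of $j$.
  - It earns the *early reward* $3/m$ if its window is ahead.
  - Otherwise it earns the *late reward* $1/m$ if some reachable answer $(\ell,r,T,a)$ has $\ell_{<j}=\sigma$, $j\in T$ and $C(a_j)_y=c$.
  - Otherwise it earns $0$.
- **Shift items**, one for each leaf $\ell$. Such an item touches $(\ell,r)$ for a uniformly random shift $r$. It earns $K$ if $\ell$ is ahead, and $0$ otherwise.
- **Prizes** $(\pi,j)$, for each answer $\pi=(\ell,r,T,a)$ and each $j\in T$ with $\ell_j=0$. Such an item touches $\pi$. It earns $P$ if $\pi$ is reachable and the alarm of $j$ is less than $F(\ell_{<j})$, and $0$ otherwise.

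All rewards are nonincreasing in the state. We take $H=\max\{|\Pi|,2^K\}$. The resulting game $\mathcal G$, including its reward tables, can be written down in time $2^{O(k+b)}$.

### 3.4 Satisfiable instances

**Lemma 6.** *If a labeling $a$ satisfies all pairs, then Procedure 2 earns at least $K(P+3-\eta)$ in expectation. It uses items of total weight at most $K(P+7)$ on every run.*

> **Procedure 2** WriteThenRead$(a)$
> 1. For $j=1,\dots,K$: use the items $(\ell_{<j},\,y,\,1-C(a_j)_y)$ for $y=1,\dots,m$. Set $\ell_j=1$ if any of them rings, and $\ell_j=0$ otherwise.
> 2. Use the shift item of $\ell$ and observe $r$.
> 3. For each test $T$ of $r$ in order, let $\pi$ be the answer given by $a$. For each $j\in T$ with $\ell_j=0$, use the prize $(\pi,j)$ and then the $m$ items $(\ell_{<j},\,y,\,C(a_j)_y)$.

*Proof.* Step 1 visits windows in increasing order, so it earns $3K$. Step 2 earns $K$. In step 3 the current answer is always reachable, so every bit item earns its late reward.

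It remains to check the alarm when the prize of $j$ is used. Recall that $\ell_j=0$. The alarm is either $0$ or equal to $F(\ell_{<i})$ for a variable $i$ on the same side whose item has rung.

If $i>j$, then $\ell_{<i}$ extends $\ell_{<j}0$, so $F(\ell_{<i})<F(\ell_{<j})$.

If $i\le j$, then step 3 has not yet used a bit item of $i$, so the ring occurred in step 1. Hence $\ell_i=1$ and $i<j$. The expansion of $F(\ell_{<i})$ is then $\ell_1\cdots\ell_i0\cdots0$. That of $F(\ell_{<j})$ has the same first $i$ bits and a further $1$. Again $F(\ell_{<i})<F(\ell_{<j})$.

Step 3 therefore earns $P+1$ for each $j$ with $\ell_j=0$, an event of probability at least $1-\eta$. Since $\eta P=2$, the expected total is at least
$$4K+K(1-\eta)(P+1)=K(P+3-\eta).$$
Each variable uses bit items of total weight at most $6$ and at most one prize. The shift item has weight $K$. This gives the weight bound. ∎

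### 3.5 Unsatisfiable instances

**Lemma 7.** *If every labeling violates at least $\beta k^2$ pairs, then $\mathsf{val}(\mathcal G)\le K(P+3+8\eta-\beta/16)$.*

*Proof.* We may assume that the policy uses an item only when its reward is positive. Any other use can be sampled privately, which only lowers the state. The shape of $\Pi$ then gives three facts.

**(a)** All bit items of $j$ that are used have the same string $\sigma$, so there are at most $2m$ of them. Indeed, once $(\sigma,y)$ is touched, every reachable element lies in $\Pi_\sigma$. For the same reason, if one of these items rings, no prize of $j$ can be collected afterwards.

**(b)** Once an answer $\pi$ is touched, no window or leaf is ahead. Moreover, for each $j$ in the test of $\pi$, no other answer involving $j$ is reachable. In particular, at most one prize of $j$ is ever collected.

**(c)** At most one shift item is used. If it touches $(\ell,r)$, then all early rewards precede it, and all prizes follow it and belong to the branch of $(\ell,r)$.

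*The written strings.* A bit item touches its own window, so at most one early reward is earned for each variable $j$ and position $y$. Define $u_j(y)=1-c$ if an item $(\sigma,y,c)$ of $j$ earns it, and $u_j(y)=0$ if none does.

If a prize of $j$ is collected, let $a_j$ be the label that its answer gives to $j$. Let $\Delta_j$ be the fraction of positions in which $u_j$ and $C(a_j)$ differ. If no prize of $j$ is collected, let $\Delta_j=1$.

*The earnings of one variable.* Call a bit item of $j$ *exposed* if it is used while no prize of $j$ has been collected. Let $X$ be the number of exposed items. Let $X'$ count them only up to and including the first ring.

The probability that an exposed item rings is $(\eta/m)\,\mathbb EX'$, which is at most $2\eta$. Hence $\mathbb E[X-X']\le2m\cdot2\eta$. By (a),
$$P\cdot\Pr[\text{a prize of }j\text{ is collected}]\le P-\frac2m\,\mathbb EX'\le P-\frac2m\,\mathbb EX+8\eta.\tag{3}$$

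We accordingly charge $2/m$ to each exposed item. By (b), the net earnings of a bit item are as follows.

- An item with an early reward is exposed, and nets $1/m$.
- An exposed item with a late reward nets $-1/m$.
- An unexposed item nets $1/m$, and it must have $c=C(a_j)_y$.

At position $y$ there is at most one item of the first kind and at most one of the third. If both occur, they are different items, and so $u_j(y)=C(a_j)_y$. The net earnings of all bit items of $j$ are therefore at most $2-\Delta_j$. Together with (3), the bit items and prizes of $j$ earn at most $P+2+8\eta-\mathbb E\Delta_j$ in expectation.

Adding the shift item, the policy earns at most
$$K(P+3+8\eta)-\mathbb E\Big[K\cdot\mathbf 1\{\text{no shift item is used}\}+\sum_j\Delta_j\Big].\tag{4}$$

*The tests.* Condition on the history at the moment a shift item is used. By (c), all the strings $u_j$ are now fixed, while $r$ is still uniform. Let $\hat a_j$ be a label whose codeword is nearest to $u_j$. Every other codeword differs from $u_j$ in at least a quarter of the positions.

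Suppose that $\hat a$ violates a pair $\{i,j\}$ that is a test of $r$. If either prize is not collected, then $\Delta_i+\Delta_j\ge1$. If both are collected, then by (b) and (c) they belong to the same answer. Its label pair is allowed, so it differs from $(\hat a_i,\hat a_j)$, and $\Delta_i+\Delta_j\ge1/4$.

The tests of a shift are disjoint, and each pair is a test with probability $1/(2k-1)$. The conditional expectation of $\sum_j\Delta_j$ is therefore at least
$$\frac14\cdot\frac{\beta k^2}{2k-1}\ge\frac{\beta K}{16}.$$
If no shift item is used, the quantity in brackets in (4) is at least $K$. So its expectation is at least $\beta K/16$, as required. ∎

### 3.6 Completing the reduction

*Proof of Theorem 1.* It suffices to take $d=4$, since further coordinates can be set to zero. Given a formula, apply Lemma 5, build $\mathcal G$, and divide all rewards by $K(P+7)$. All weights are now at most $1$. Put
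$$z=\frac{P+3-\eta}{P+7},\qquad\delta=\frac{\beta}{64(P+7)},\qquad\theta=\frac{\delta^2}{8}.$$
These are absolute constants.

If the formula is satisfiable, Lemma 6 gives a policy that earns at least $z$ and uses total weight at most $1$. If it is not, Lemma 7 and the identity $9\eta=\beta/32$ give $\mathsf{val}(\mathcal G)\le z-2\delta$.

Now apply Lemmas 4 and 3, and let $Y=1+\theta(1+\delta z-\delta^2)-5\theta^2$. In the satisfiable case $\mathsf{opt}\ge Y$. In the unsatisfiable case
$$\mathsf{opt}\le1+\theta(1+\delta z-2\delta^2)=Y-3\theta^2.$$
Take $\varepsilon_0=\theta^2$. Since $Y\le2$, we have $Y/(1+\varepsilon_0)\ge Y-2\theta^2$. A $(1+\varepsilon_0)$-approximation therefore separates the two cases.

The instance is built in time $2^{\sqrt N\,\mathrm{polylog}\,N}$, so $\log L\le\sqrt N\,\mathrm{polylog}\,N$. A running time of $L^{(\log L)^{1-c}}$ is then $2^{o(N)}$, which contradicts ETH.

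Finally, every item value is bounded by a constant. Polynomially many simulated runs thus estimate the value of an implemented policy within $\theta^2/3$ with high probability. This proves the statement about policies. ∎

## 4 Hiring with Interviews

We now consider a single budget and a firm that interviews before it commits. It picks a candidate, sees that candidate's value and salary, and must hire or decline immediately. Total salaries may not exceed $B$. Li and Yuan (2013) give a PTAS for this selection problem with $\varepsilon$ extra capacity, and Theorem 2 gives one at exact capacity when the order is prescribed.

**Theorem 8.** *There is a constant $\varepsilon_1>0$ such that approximating the optimal value of hiring with interviews within a factor $1+\varepsilon_1$ is NP-hard. This holds even if each candidate's value is independent of that candidate's salary. It also holds if the firm must choose its order in advance.*

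*Proof.* For some constant $\mu\in(0,1)$, it is NP-hard to estimate the independence number $\alpha(G)$ of an $N$-vertex 3-regular graph within $\mu N$. This is the APX-hardness of the problem (Alimonti and Kann, 2000), together with $\alpha(G)\ge N/4$. Fix a positive rational $q\le\mu/40$.

*The instance.* Number the vertices $1,\dots,N$ and the edges $N+1,\dots,5N/2$. Put $s_t=7^t$ and $B=2\cdot7^{5N/2+1}$. There is a candidate for each vertex $u$ and for each incident vertex-edge pair $(u,e)$, so $n=4N$.

| Candidate | Scale $\omega$ | Small salaries | Large salaries |
|---|---|---|---|
| $u$ | $q$ | $3s_u$ with probability $1-q$ | $B+1-s_u$ with probability $q$ |
| $(u,e)$ | $1$ | $s_u$ with probability $1-3q$; $s_e$ with probability $q$ | $B+1-3s_u$ and $B+1-s_e$, each with probability $q$ |

Independently of the salary, a candidate is a *star* of value $n^2\omega$ with probability $1/n^2$, and has value $\omega$ otherwise.

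The small salaries with index below $t$ sum to less than $s_t$. All small salaries sum to less than $B/2$, and every large salary exceeds $B/2$.

*An auxiliary game.* In this game there are no stars, and only small salaries can be accepted. An interview pays $\omega$ times the probability that the candidate's salary fits in the remaining budget. A hire pays $\omega$. Let $\Gamma$ be the optimum.

We claim that $\mathsf{opt}\le\Gamma+1$. Simulate a real policy but omit its large hire, which only leaves more budget. The interview payments cover the expected value of the stars hired. The omitted hire is worth at most $1$ if it is not a star.

Conversely, a real policy can follow a policy for the game until the first star, and then hire that star if the salary fits. This earns at least a $1-1/n$ fraction of the game payoff. That payoff is at most $2n$, so the loss is at most $2$.

Let $A$ be the amount spent before an interview, and let $W(s)$ indicate that the policy is willing to accept salary $s$ at that interview. The conditional expected payoffs for $u$ and for $(u,e)$ are, respectively,
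$$q(1-q)\bigl(1+W(3s_u)\bigr)+q^2\,\mathbf 1\{A<s_u\},\tag{5}$$
$$1-2q+q\,\mathbf 1\{A<3s_u\}+q\,\mathbf 1\{A<s_e\}+(1-3q)W(s_u)+qW(s_e).\tag{6}$$
Put $f=2-3q$, $g=2q(1-q)$ and $\kappa=3f+g$.

*A good order.* Let $I$ be a maximum independent set. First go through the vertices in order. If $u\in I$, interview $u$ and accept $3s_u$. If $u\notin I$, interview its three candidates $(u,e)$ and accept only $s_u$.

Next go through the edges in order. If $e$ has an endpoint $u\in I$, interview $(u,e)$ and accept either small salary. Finally, interview the remaining vertex candidates and accept their small salaries.

Each $(u,e)$ pays at least $f$. Each $u$ pays at least $g$, and pays $g+q^2$ if $u\in I$. The total is at least $\kappa N+q^2\alpha(G)$.

*An upper bound.* Consider a deterministic optimal policy for the game. We may assume that it interviews everyone. *Phase one* lasts up to and including the first hire at an edge salary $s_e$, or to the end if there is no such hire. Discard the payment for that hire, at a loss of at most $1$.

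In phase one, this removes the last term of (6). After phase one, $A\ge3s_u$ for every $u$. In both cases (6) is at most $f$, and we call the difference its *shortfall*.

Expression (5) is at most $g$ unless $A<s_u$ and $W(3s_u)=1$. In that case it equals $g+q^2$, and we call $u$ *paid*. Call $u$ *typical* if each of its four candidates that is interviewed in phase one draws the salary $s_u$ or $3s_u$. A vertex fails to be typical with probability at most $10q$. Let $I$ be the set of paid, typical vertices. It is determined by phase one.

Suppose that $u\in I$ and that $(u,e)$ is interviewed in phase one. If this happens after the interview of $u$, then $A\ge3s_u$. If it happens before, then $(u,e)$ drew $s_u$ and was declined, so $W(s_u)=0$. In both cases its shortfall is at least $q$.

Now let $e$ have both endpoints in $I$, and suppose that both of its candidates are interviewed after phase one. If the first has $W(s_e)=0$, its shortfall is at least $q$. Otherwise, with probability $q$ it is hired at salary $s_e$, and then the second has shortfall at least $q$.

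Given phase one, every edge inside $I$ thus causes an expected shortfall of at least $q^2$. The size of $I$ minus the number of edges inside it is at most $\alpha(G)$. Combining our bounds,
$$\kappa N+q^2\alpha(G)-2\le\mathsf{opt}\le\kappa N+q^2\alpha(G)+10q^3N+2.$$
The lower bound is attained by a fixed order. Since $\mathsf{opt}=O(N)$ and $10q\le\mu/4$, a sufficiently small constant $\varepsilon_1$ lets us estimate $\alpha(G)$ within $\mu N$. ∎

## 5 Conclusions

Under ETH, the approximation scheme for multidimensional knapsack has no stochastic counterpart at exact capacities once there are four budgets. A scheme does exist for every prescribed order, so the obstacle is deciding whom to approach next.

Our lower bounds have limits. The constants $\varepsilon_0$ and $\varepsilon_1$ are very small, and the instances use sizes on many different scales. Theorem 1 says nothing about $d\le3$, and so it does not apply to the two-dimensional knapsack hiring model of Purohit et al. It would be interesting to find the smallest hard dimension, and to know whether the best ratio for fixed $d$ must grow with $d$.

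## A Deferred Proofs

*Proof of Lemma 5.* We use the nearly linear PCP theorem of Dinur (2007), with the standard reduction to bounded occurrence. It gives constants $\gamma\in(0,1)$ and $D\in\mathbb N$ and a polynomial-time map with the following properties. A 3-CNF formula with $N$ clauses is mapped to one with $M\le N\,\mathrm{polylog}\,N$ clauses, in which each variable occurs at most $D$ times. Satisfiability is preserved. If the original formula is unsatisfiable, every assignment violates at least $\gamma M$ of the new clauses. We may take $\gamma$ rational.

Let $s=\lceil\sqrt M\rceil$. Partition the Boolean variables into at most $3s$ blocks of size at most $s$. Say that two clauses conflict if they meet a common block. Each clause conflicts with fewer than $k=3Ds$ others, so we can greedily color the clauses with $k$ colors such that conflicting clauses differ. A color class has at most one clause meeting any given block, and hence at most $3s$ clauses. Add empty blocks until there are $k$.

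The left variables are the color classes and the right variables are the blocks. A label is an assignment to the Boolean variables of the class or block, padded to $b=9s$ bits. If a class has a clause that meets a block, we require the left label to satisfy this clause and to agree with the right label on their common variables. Other pairs are unconstrained. Every pair has an allowed labeling, and a satisfying assignment satisfies all pairs.

Now suppose the formula is unsatisfiable, and fix any labeling. The right labels form an assignment that violates at least $\gamma M$ clauses. For each such clause, the label of its class either violates it too, or disagrees with the right labels on one of its variables. In both cases the class forms a violated pair with a block that the clause meets. Different clauses give different pairs. Since $k^2\le36D^2M$, we may take $\beta=\gamma/(36D^2)$. ∎
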